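\documentclass[prd,nofootinbib]{revtex4-2}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\braket}[2]{\langle #1| #2\rangle}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\CO}{{\cal O}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CL}{{\cal L}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BH}{{\mathbb{H}}}
\newcommand{\FA}{{\mathfrak{A}}}
\DeclareMathOperator*{\Lim}{Lim}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The non-perturbative S-matrix from the bulk flat space limit of AdS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flat space limit of AdS is extended from single particle representations to the scattering states of an interacting local quantum field theory, without using perturbation theory. For massive scalars in any dimension, we assume an isolated multiplet above a mass gap that a local operator creates with non-vanishing probability. We construct states with any number of boosted primaries at their turning points and prove that they converge to the Haag-Ruelle in and out states of the limiting Minkowski theory. AdS amplitudes over half a period therefore converge to its exact S-matrix, particle production included. The main tool is a localization estimate that is uniform in the AdS radius. For massless scalars in AdS$_4$ that survive the limit, we prove that boundary operators smeared over thin bands at global times $\pm\pi/2$ converge to the asymptotic fields of the Minkowski theory. No gap or large $N$ factorization is needed for this. The limits exist along subsequences, and are ordinary limits when the local data of the theory converge.
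\end{abstract}

\maketitle

\section{Introduction}

A collision in a small region of AdS should not notice the curvature. Since the early days of the AdS/CFT correspondence, this has been taken to mean that the flat space S-matrix is a limit of AdS observables \cite{Polchinski,Susskind}. The difficulty is that the particles are prepared and detected at distances of the order of the AdS radius $R$, where the geometry never becomes flat \cite{Giddings}. The S-matrix is defined by sending $R$ to infinity first and the time to infinity afterwards, whereas an AdS experiment takes both limits together.

Berenstein and Sim\'on \cite{BS} gave a Lorentzian formulation of this problem. They describe particles by boosted primary states, which become momentum eigenstates under the \.In\"on\"u-Wigner contraction when the dimension $\Delta$ grows like $R$. They evolve these from global time $-\pi/2$ to $\pi/2$ and argue that the result is the S-matrix. The argument is carried out for a contact interaction at first order, and is extended to higher orders on the condition that propagators decay fast enough. At fixed $\Delta$ they obtain massless wave forms, and there they assume that only a small region contributes to the amplitude.

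The single particle part of this picture is now well developed. The boosted states go back to Fronsdal \cite{Fronsdal}, and contractions by coherent states were studied in \cite{DeBievre}. Spinning wave functions were built in \cite{BL}. Nguyen has worked out the contraction of the one-particle Hilbert space in AdS$_4$ for every integer spin, both massive \cite{NguyenI} and massless \cite{NguyenII}.

Less is established for interacting particles. There are prescriptions in Mellin space and in terms of phase shifts \cite{Penedones,Paulos}, and others based on free field reconstruction of the asymptotic states \cite{Hijano,HN}. The position space conjecture of \cite{Komatsu} was tested there on Witten diagrams and found to fail in certain kinematic regions. The strongest non-perturbative results we know are those of \cite{CHP,vRZ}. In \cite{vRZ}, the limit of a massive four-point function is assumed to be finite in part of the Euclidean domain, and is then shown to be analytic, crossing symmetric and unitary. That limit serves as the definition of the amplitude. We are not aware of a non-perturbative proof that any of these limits equals the S-matrix of the local Minkowski theory that lives at the center of AdS.

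In this paper we give such a proof for the setup of \cite{BS}, with any number of incoming and outgoing particles. For massive particles, we show that a boosted primary can be created by an operator localized near a point of its geodesic. Products of these operators define interacting multi-particle states at times $\pm\pi/2$. Theorem \ref{th:massive} says that these become the Haag-Ruelle states \cite{Haag,Ruelle} of the flat theory. The observation behind it is that the Casimir equation turns time evolution into a wave equation on the isometry group. Finite propagation speed for that equation controls the spreading of wave packets uniformly in $R$.

For massless particles we work directly with boundary operators. An operator in a thin band at time $\pi/2$ commutes with everything in a forward light cone of the flat region. This is the property that characterizes an outgoing field in Buchholz's collision theory \cite{Buchholz}. Theorem \ref{th:massless} says that the two coincide in the limit.

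Like Haag-Ruelle theory itself, these are theorems about every theory that satisfies certain axioms. Beyond locality, covariance and positive energy, our assumptions concern only the vacuum and the one-particle states. We do not construct an interacting model, and the metric is not dynamical.

Section \ref{sec:limit} defines the limit of an interacting theory. Section \ref{sec:one} treats massive one-particle states, and section \ref{sec:loc} builds localized operators that create them. Section \ref{sec:amp} proves the massive theorem and section \ref{sec:massless} the massless one. Section \ref{sec:disc} discusses what remains open.

\section{The \.In\"on\"u-Wigner contraction of an interacting theory}\label{sec:limit}

AdS$_{d+1}$ is the hyperboloid $z\bar z-\vec y^{\,2}=1$, with $z=y^{-1}+iy^0$ and the time circle unwrapped. We multiply the induced metric by $R^2$ and use the coordinates defined by $z=|z|e^{it/R}$ and $\vec x=R\,\vec y/|z|$. Then
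\begin{equation}
ds^2=\frac{1}{1-\vec x^{\,2}/R^2}\left(-dt^2+d\vec x^{\,2}+\frac{(\vec x\cdot d\vec x)^2}{R^2-\vec x^{\,2}}\right).\label{eq:metric}
\end{equation}
The spatial part of the bracket is a hemisphere of radius $R$, and the boundary is at $|\vec x|=R$. Causal curves obey $|d\vec x|\le|dt|$. Hence two regions that are spacelike separated in the Minkowski sense in these coordinates are causally disconnected in AdS. Unless stated otherwise, distances between spacetime points are Euclidean distances in $(t,\vec x)$.

Let $G$ be the connected isometry group. The origin is fixed by the Lorentz group, with boosts $K_i$ and rotations $L_{ij}$. The remaining generators, divided by $R$, are called $P^\mu$. The energy is $H=P^0$ and the dilatation operator is $D=RH$. The quadratic Casimir is
\begin{equation}
C_2=R^2(H^2-\vec P^{\,2})-\vec K^2+L^2,\qquad L^2=\sum_{i<j}L_{ij}^2.\label{eq:casimir}
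\end{equation}
We write $g_R(a,\Lambda)$ for the isometry $e^{-ia\cdot P}\Lambda$, with mostly plus signature. As $R\to\infty$, the group law in the coordinates $(a,\Lambda)$ and the action on $(t,\vec x)$ converge to those of the Poincar\'e group, smoothly on compact sets. When $|a|/R$ is small, the Haar measure is $d^{d+1}a\,d\Lambda$ times a smooth positive function of $a/R$, which we normalize to one at $a=0$.

Now let $R$ run over a sequence tending to infinity. For each $R$ we are given a quantum field theory, by which we mean the following data.
\begin{itemize}
\item A Hilbert space $\CH_R$ with a continuous unitary representation $U$ of $G$, an invariant unit vector $\Omega$, and $H\ge0$.
\item A von Neumann algebra of operators for each bounded region, increasing with the region. The maps $\alpha_g(A)=U(g)AU(g)^{-1}$ move these algebras geometrically, and the algebras of causally disconnected regions commute.
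\end{itemize}
One may think of the local operators as bounded functions of smeared fields. We write $\alpha_t(A)=e^{iHt}Ae^{-iHt}$ and usually omit the label $R$. All estimates are for sufficiently large $R$, and constants never depend on $R$ or on time. The notation $O(r^{-\infty})$ means a bound $C_Nr^{-N}$ for every $N$.

\subsection{The limit theory}

We adapt the scaling algebra construction that Buchholz and Verch introduced for short distance limits \cite{BV}. A \emph{local family} is a sequence of operators $A=(A_R)$ with bounded norms, localized for large $R$ in a fixed compact set of coordinates, such that
\begin{equation}
\sup_R\|\alpha_{g_R(a,\Lambda)}(A_R)-A_R\|\to0\quad\text{as}\quad(a,\Lambda)\to(0,1).\label{eq:cont}
\end{equation}
Any bounded sequence localized in a fixed set becomes a local family after smearing with a fixed test function of $(a,\Lambda)$. Choose a unital $*$-algebra $\FA$ of local families that is closed under the maps $\alpha_{g_R(a,\Lambda)}$.

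We do not need to assume that correlators converge. Let $\Lim$ denote the limit along a fixed free ultrafilter. It assigns to every bounded numerical sequence one of its subsequential limits, in a way that respects sums and products. Bounded sequences of vectors $\psi_R\in\CH_R$, modulo null sequences, form a Hilbert space $\CH_*$ with inner product $\Lim\braket{\psi_R}{\psi'_R}$. Every bounded sequence of operators acts on $\CH_*$. The flat space Hilbert space is the subspace
\begin{equation}
\CH_{\rm flat}=\overline{\FA\,\Omega}\subset\CH_*.
\end{equation}

By \eqref{eq:cont} and the convergence of the group law, the sequences $U(g_R(a,\Lambda))$ define a continuous representation of the Poincar\'e group on $\CH_{\rm flat}$. Condition \eqref{eq:cont} also allows us to exchange $\Lim$ with integrals over translations. Smooth compactly supported functions of the energy therefore pass to the limit. In particular $H\ge0$, which gives the spectrum condition by Lorentz invariance. The families localized in a region generate a von Neumann algebra on $\CH_{\rm flat}$, and these algebras are covariant and commute at spacelike separation.

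We have thus obtained a local quantum field theory in Minkowski space. It is defined entirely by correlators at distances that stay finite as $R\to\infty$. A state prepared at time $-\pi R/2$ defines a vector in the much larger space $\CH_*$, and at this stage there is no reason for it to belong to $\CH_{\rm flat}$.

\section{Boosted primaries and representation theory}\label{sec:one}

In this section and the next two, $d\ge1$ is arbitrary and we make three assumptions.
\begin{itemize}
\item[(M1)] $\CH_R$ contains a scalar multiplet $\CH_\Delta$ with normalized primary $\ket\Delta$, and $\Delta/R\to m>0$. We call its projector $\Pi$.
\item[(M2)] There is an $m_0>0$ such that $H\ge m_0$ on the orthogonal complement of $\Omega$.
\item[(M3)] There is an $A_0\in\FA$ with $\liminf\|\Pi A_0\Omega\|>0$. For some $m'>m$, all states with energy in $(0,m')$ in the $G$-invariant subspace generated by $A_0\Omega$ belong to $\CH_\Delta$.
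\end{itemize}
The last one says that the particle is the lightest one created by $A_0$, that it is isolated, and that its wave function renormalization does not vanish. These are the usual hypotheses of massive scattering theory, imposed uniformly in $R$. For a free field $\phi$ one can take $A_0$ to be a smeared $\sin\phi(f)$. Since functions of $H$ pass to the limit, (M2) gives the flat theory a unique vacuum and a mass gap.

Let $\BH$ be the hyperboloid of future unit timelike vectors $k$, with measure $dk=d^d\vec k/k^0$. Let $k_*=(1,\vec0)$, and let $\Lambda_k$ be the pure boost that takes $k_*$ to $k$. The boosted primary $\ket k=U(\Lambda_k)\ket\Delta$ has wave function $(y^{-1}-ik\cdot y)^{-\Delta}$ and satisfies \cite{Fronsdal,BS,NguyenI}
\begin{equation}
\braket{k}{k'}=\left(\cosh\frac\eta2\right)^{-2\Delta},\qquad P^\mu\ket k=\frac1R\left(\Delta\,k^\mu+\nabla^\mu\right)\ket k.\label{eq:known}
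\end{equation}
Here $\eta$ is the relative rapidity, and $\nabla^\mu=(\eta^{\mu\nu}+k^\mu k^\nu)\partial/\partial k^\nu$ is a vector field on $\BH$ with divergence $d\,k^\mu$. The second identity follows by applying $P^\mu=-iR^{-1}(y^{-1}\partial^\mu+y^\mu\partial_{y^{-1}})$ to the wave function.

Wave packets are defined by the Lorentz covariant map $T_R:L^2(\BH)\to\CH_\Delta$,
\begin{equation}
T_Rf=c_R\int dk\,f(k)\ket k,\qquad c_R^{-2}=\int dk\,\braket{k_*}{k}\simeq\left(\frac{4\pi}{\Delta}\right)^{d/2}.
\end{equation}
The operator $T_R^\dagger T_R$ is convolution with a radial probability density whose second moment is $\overline{\eta^2}=O(1/R)$. Thus $\|T_R\|\le1$ and
\begin{equation}
\bra f(1-T_R^\dagger T_R)\ket f=\frac{c_R^2}2\int dk\,dk'\,\braket k{k'}\,|f(k)-f(k')|^2\le\frac{\overline{\eta^2}}2\|\nabla f\|^2\le\frac CR\sum_i\|K_if\|^2.\label{eq:berezin}
\end{equation}
For the first inequality, apply Cauchy-Schwarz along the geodesic from $k$ to $k'$ and use that the geodesic flow preserves volume. The second follows from $-\nabla^2=\vec K^2-L^2$. Hence the sequence $T_R$ defines an isometry $T:L^2(\BH)\to\CH_*$.

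For $f\in C_c^\infty(\BH)$, integrating \eqref{eq:known} by parts gives $P^\mu T_Rf=R^{-1}T_R[(\Delta-d)k^\mu-\nabla^\mu]f$. This differs from $T_R(mk^\mu f)$ by a vector whose norm tends to zero. Integrating the $s$ derivative of $e^{-i(1-s)a\cdot P}\,T_R\,e^{-ism\,a\cdot k}f$ from $0$ to $1$, we find that $T$ intertwines translations as well. Its range carries the irreducible scalar representation of mass $m$.

We also need a converse, namely that these packets exhaust the part of the multiplet that a local operator can reach. The states $\ket k$ span $\CH_\Delta$, because their derivatives at $k_*$ produce all descendants level by level. So in the polar decomposition $T_R=V(T_R^\dagger T_R)^{1/2}$ we have $VV^\dagger=1$, and $V$ commutes with the Lorentz group. Take a smooth vector $\xi\in\CH_\Delta$ and define its wave function
\begin{equation}
w_R(k)=(T_R^\dagger\xi)(k)=c_R\braket k\xi.
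\end{equation}
Applying \eqref{eq:berezin} to $f=V^\dagger\xi$ gives
\begin{equation}
\|\xi-T_Rw_R\|^2\le\|\xi\|^2-\|w_R\|^2\le\frac CR\sum_i\|K_i\xi\|^2.\label{eq:complete}
\end{equation}
Moreover, $T_R^\dagger H\xi=R^{-1}(\Delta k^0+\nabla^0)w_R$ by \eqref{eq:known}. Pairing this with $w_R$, taking the real part and integrating by parts, we get
\begin{equation}
\frac{\Delta-d/2}{R}\int dk\,k^0|w_R(k)|^2\le\|\xi\|\,\|H\xi\|.\label{eq:tight}
\end{equation}
There is no boundary term when $\xi$ is a finite sum of descendants, since then $w_R=O((k^0)^{-\Delta})$. The general case follows by Fatou's lemma.

\subsection{The interpolating operator}

For a function $\varphi$ on $G$ write $A[\varphi]=\int dg\,\varphi(g)\,\alpha_g(A_0)$. Start with a fixed test function of $(a,\Lambda)$ that is close enough to a delta function for $\xi=\Pi A[\varphi]\Omega$ to have norm bounded below. The generators $H$, $K_i$, $L_{ij}$ act on $\xi$ by differentiating $\varphi$, so they give uniformly bounded vectors, and so do their products.

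All Lorentz derivatives of $w_R$ are then bounded in $L^2$. By Sobolev's inequality, $w_R$ is bounded in $C^1$ on compact sets. By \eqref{eq:tight}, its $L^2$ norm outside a large compact set is uniformly small. By \eqref{eq:complete}, its total norm is bounded below. It follows that there are points $k_R$ in a fixed compact set where $|w_R(k_R)|$ is bounded below.

Translate $\varphi$ on the left by $\Lambda_{k_R}^{-1}$ and average it over left rotations. From now on $\varphi$ denotes the result. It depends on $R$, but stays in a bounded set of test functions with a common compact support in $(a,\Lambda)$. The bounds just given therefore still hold, and $A=A[\varphi]$ is a local family that acts as a local operator of the flat theory. The vector $\xi=\Pi A\Omega$ is now rotationally invariant. The functions $w_R$ range over a precompact set, both for the $L^2$ norm and for locally uniform convergence, so they have a limit $w$ along the ultrafilter. Using \eqref{eq:complete} once more, we conclude that
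\begin{equation}
|\braket\Delta\xi|\ge C^{-1}R^{-d/4},\qquad \xi=Tw\ \text{ in }\CH_*,\qquad w\text{ is continuous and radial},\qquad w(k_*)\ne0.\label{eq:xi}
\end{equation}

Fix a Schwartz function $h(u)$ whose Fourier transform $\hat h(E)=\int du\,h(u)e^{iEu}$ has compact support in $(0,m')$ and equals one near $m$. By (M3), $\hat h(H)A\Omega=\hat h(H)\xi$. This is a non-zero vector that lies both in $\CH_{\rm flat}$ and in the range of $T$. By irreducibility, the entire range of $T$ lies in $\CH_{\rm flat}$. It is the one-particle space of the flat theory whose scattering we will study.

\section{Localized operators for AdS wave packets}\label{sec:loc}

Our next goal is to create a given one-particle state with an operator localized near the classical trajectory, at any time up to $\pm\pi R/2$. Consider the positive operator
\begin{equation}
\CL=\vec P^{\,2}+\vec K^2/R^2.
\end{equation}
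By \eqref{eq:casimir}, it is diagonal on descendants of definite energy and spin. On rotationally invariant vectors of $\CH_\Delta$, such as $\xi$, we have exactly
\begin{equation}
H=\sqrt{\mu^2+\CL},\qquad\mu^2=\Delta(\Delta-d)/R^2\to m^2.\label{eq:dispersion}
\end{equation}
This has the form of the flat dispersion relation. It reduces our task to localizing functions of $\CL$.

To do so we use the wave equation method of Cheeger, Gromov and Taylor \cite{CGT}. Acting on $L^2(G)$ through left translations, $\CL$ is a sub-Laplacian: it is minus a sum of squares of invariant vector fields that generate the Lie algebra. For such an operator, $\cos(s\sqrt\CL)$ enlarges supports by at most $|s|$ in the Carnot-Carath\'eodory distance \cite{Melrose,Sikora}. This is the length of the shortest path tangent to those vector fields, when they are declared orthonormal.

Our vector fields are $1/R$ times fixed elements of the Lie algebra. So the support of
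\begin{equation}
\varphi_s=\cos(s\sqrt\CL)\,\varphi
\end{equation}
is obtained from that of $\varphi$ by left multiplication with elements at distance $O(|s|/R)$ from the identity, in a fixed Riemannian metric on $G$. Let $|s|\le\kappa R$, with $\kappa$ a small constant. The support then consists of elements $g_R(a,\Lambda)$ with $|a|\le C(1+|s|)$ and $\Lambda$ in a fixed compact set. Its volume is at most $C(1+|s|)^{d+1}$. Since $\|\varphi_s\|_2\le\|\varphi\|_2$, Cauchy-Schwarz gives
\begin{equation}
\|A[\varphi_s]\|\le\|A_0\|\,\|\varphi_s\|_1\le C(1+|s|)^{(d+1)/2},\label{eq:wavenorm}
\end{equation}
and $A[\varphi_s]$ is localized within $C(1+|s|)$ of the origin.

Let $v$ be a descendant with $\CL v=\lambda v$. The smooth function $\bra vU(g)A_0\ket\Omega$ on $G$ is an eigenfunction of $\CL$ with the same eigenvalue. Because $\varphi_s$ has compact support, we can integrate by parts and find that $\bra vA[\varphi_s]\ket\Omega$ is annihilated by $\partial_s^2+\lambda$. It is also even in $s$. Therefore $\Pi A[\varphi_s]\Omega=\cos(s\sqrt\CL)\xi$, and (M3) gives
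\begin{equation}
\hat h(H)A[\varphi_s]\Omega=\hat h(H)\cos(s\sqrt\CL)\,\xi.\label{eq:waveid}
\end{equation}

Now let $F(p)=\int ds\,\hat F(s)\cos(sp)$ be smooth and even. Suppose its support is so close to zero that $\hat h(\sqrt{\mu^2+p^2})=1$ on it. For $1\le r\le\kappa R$ define
\begin{equation}
X(F,r)=\int_{-r}^rdu\,h(u)\int_{-r}^rds\,\hat F(s)\,\alpha_u(A[\varphi_s]).
\end{equation}
This operator is localized within $Cr$ of the origin, and
\begin{equation}
\|X(F,r)\|\le Cr^{(d+1)/2}\|\hat F\|_1,\qquad
\|X(F,r)\Omega-F(\sqrt\CL)\xi\|\le C_Nr^{-N}\|\hat F\|_1+C\int_{|s|>r}ds\,|\hat F(s)|\label{eq:key}
\end{equation}
for every $N$. To obtain the second bound, first extend the $u$ integral to the real line, with an error controlled by \eqref{eq:wavenorm} and the decay of $h$. Then use \eqref{eq:waveid} and extend the $s$ integral. The constants in \eqref{eq:key} are independent of $F$, $r$ and $R$.

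To move these operators we need the geodesic through the origin with tangent $k$. It is $y^{-1}=\cos(\tau/R)$, $y^\mu=k^\mu\sin(\tau/R)$, with $\tau$ the proper time. In our coordinates,
\begin{equation}
\gamma_k(t)=\big(t,\ \vec v\,R\sin(t/R)\big),\qquad\vec v=\vec k/k^0,\qquad\tan(t/R)=k^0\tan(\tau/R).\label{eq:geodesic}
\end{equation}
We have $|\tau|\le|t|\le k^0|\tau|$ up to the turning points, where $t=\tau=\pm\pi R/2$. The action of $\Lambda_k$ on $(t,\vec x)/R$ is smooth and independent of $R$. Hence it is Lipschitz on $|t|\le\pi R$, $|\vec x|\le R/2$, uniformly in $R$ and for $k$ in compact sets. With $\kappa$ small enough, $\alpha_{\Lambda_k}\alpha_\tau(X(F,r))$ is thus localized within $Cr$ of $\gamma_k(t)$.

\subsection{Creating the primary}

On rotationally invariant descendants at level $\nu$, equation \eqref{eq:dispersion} gives $R\CL=[\Delta(d+2\nu)+\nu^2]/R$. This tends to $md$ for the primary, and is asymptotically at least $m(d+2)$ for the others. Choose a smooth even $F_0(p)$ that equals one near $p^2=md$ and vanishes for $p^2\ge m(d+1)$. Then $F(p)=F_0(\sqrt R\,p)$ projects $\xi$ onto the primary. Its transform has fixed $L^1$ norm and decays rapidly on the scale $\sqrt R$. By \eqref{eq:xi} and \eqref{eq:key}, the operator $b=X(F,R^{2/3})/\braket\Delta\xi$ satisfies
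\begin{equation}
b\text{ is localized within }o(R)\text{ of the origin},\qquad\|b\|\le R^{C},\qquad b\,\Omega=\ket\Delta+O(R^{-\infty}).\label{eq:b}
\end{equation}
These are the only properties of $b$ that we will use.

\subsection{Creating narrow packets at intermediate times}

Let $\chi(p)\ge0$ be smooth, even and supported in $|p|\le p_0$, with $\chi(0)>0$ and $p_0$ small. Define
\begin{equation}
\psi_k=U(\Lambda_k)\,\chi(\sqrt\CL)\,\xi.
\end{equation}
On $\xi$ the cutoff is a smooth function of $H$, so it passes to the limit. By \eqref{eq:xi},
\begin{equation}
\psi_k=Te_k\ \text{ in }\CH_*,\qquad e_k=e\circ\Lambda_k^{-1},\qquad e(k')=\chi(m|\vec k'|)\,w(k').\label{eq:ek}
\end{equation}

Apply \eqref{eq:key} to $F_\tau(p)=\chi(p)\exp(-i\tau\sqrt{\mu^2+p^2})$ with $r=2p_0|\tau|/m$. The function $\hat F_\tau(s)$ is an ordinary Klein-Gordon packet in one space dimension, with group velocity at most $p_0/\mu$. It is uniformly bounded. For $|s|\ge r$ its phase has no stationary point, and repeated integration by parts gives $\hat F_\tau(s)=O(|s|^{-\infty})$. In particular $\|\hat F_\tau\|_1\le C|\tau|$. With $\tau$ related to $t$ by \eqref{eq:geodesic}, set
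\begin{equation}
B_k(t)=\alpha_{\Lambda_k}\alpha_\tau\big(X(F_\tau,r)\big).
\end{equation}
On the vacuum, the time translation cancels the phase in $F_\tau$ because of \eqref{eq:dispersion}. We have therefore shown the following. Given $\epsilon>0$ and a compact set of $k$, for every $\chi$ with small enough $p_0$ there is a $t_0$ such that, for $t_0\le|t|\le\pi R/2$,
\begin{equation}
B_k(t)\text{ is localized within }\epsilon|t|\text{ of }\gamma_k(t),\qquad\|B_k(t)\|\le C|t|^{(d+3)/2},\qquad B_k(t)\Omega=\psi_k+O(|t|^{-\infty}).\label{eq:B}
\end{equation}
All three statements hold uniformly in $R$.

\section{Multi-particle states and amplitudes}\label{sec:amp}

We can now prepare several particles in the interacting theory. Take any $b$ obeying \eqref{eq:b} and put
\begin{equation}
b^\pm(k)=e^{\mp i\pi\Delta/2}\,\alpha_{\Lambda_k}\alpha_{\pm\pi R/2}(b).
\end{equation}
This operator is localized within $o(R)$ of the turning point $\gamma_k(\pm\pi R/2)$, and $b^\pm(k)\Omega=\ket k+O(R^{-\infty})$. For distinct $k_j$ we define the in ($-$) and out ($+$) states, and their amplitude, by
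\begin{equation}
\ket{k_1\dots k_n;\pm}=b^\pm(k_1)\cdots b^\pm(k_n)\,\Omega,\qquad
{\cal S}_R(k';k)=\braket{k'_1\dots k'_{n'};+}{k_1\dots k_n;-}.\label{eq:amp}
\end{equation}
This is the Heisenberg picture counterpart of the amplitude proposed in \cite{BS}, with exact particles in place of free ones.

We will repeatedly use a standard consequence of locality. Suppose that $X_j$ and $X'_j$ have norm at most $M$ and are localized in a region $\Sigma_j$, where $\Sigma_1,\dots,\Sigma_n$ are mutually spacelike. Replace one factor at a time and commute it to the right. This gives
\begin{equation}
\|X_1\cdots X_n\Omega-X'_1\cdots X'_n\Omega\|\le M^{n-1}\sum_j\|X_j\Omega-X'_j\Omega\|.\label{eq:replace}
\end{equation}
It shows at once that the states \eqref{eq:amp} are independent of the choice of $b$ up to $O(R^{-\infty})$, uniformly on compact sets of distinct momenta. To this accuracy they are intrinsic to the AdS theory.

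Let us recall the flat space states we want to compare them with \cite{Haag,Ruelle,Araki} (see \cite{HPvR} for a recent account). Consider a local Minkowski theory with a unique vacuum and a mass gap. Let $Y$ be a local operator. Let $\tilde J(p)$ be smooth with compact support, and suppose that on this support the spectrum of $Y\Omega$ lies on the mass shell $p^0=\omega_p$. Let $J_t(x)$ be the Fourier transform of $\tilde J(p)e^{i(p^0-\omega_p)t}$, normalized so that
\begin{equation}
Y(t)=\int d^{d+1}x\,J_t(x)\,\alpha_x(Y)\qquad\text{satisfies}\qquad Y(t)\Omega=\tilde J(P)Y\Omega.\label{eq:HR}
\end{equation}
The norm $\|J_t\|_1$ grows at most polynomially. Outside a neighborhood of size $\delta|t|$ of the points $(t,t\vec p/\omega_p)$ with $p\in\operatorname{supp}\tilde J$, the integral of $|J_t|$ is $O(|t|^{-\infty})$, for any $\delta>0$. The Haag-Ruelle theorem says that, for disjoint sets of velocities, $Y_1(t)\cdots Y_n(t)\Omega$ converges as $t\to\pm\infty$. The limits depend only on the one-particle vectors and define isometric embeddings of Fock space. In $\CH_{\rm flat}$ we call them $\Psi^\pm(f_1,\dots,f_n)$ when the one-particle vectors are $Tf_j$.

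\begin{theorem}\label{th:massive}
Assume (M1)--(M3), and let $f_1,\dots,f_n\in C_c^\infty(\BH)$ have disjoint supports. Then the AdS states
\begin{equation}
\Psi_R^\pm(f)=c_R^n\int\prod_jdk_j\,f_j(k_j)\ \ket{k_1\dots k_n;\pm}
\end{equation}
have bounded norm, and the vector they define in $\CH_*$ is $\Psi^\pm(f_1,\dots,f_n)\in\CH_{\rm flat}$. In particular, for any two such sets of wave functions,
\begin{equation}
\Lim\ c_R^{n+n'}\int\prod_idk'_i\,\overline{f'_i(k'_i)}\prod_jdk_j\,f_j(k_j)\ {\cal S}_R(k';k)=\braket{\Psi^+(f'_1,\dots,f'_{n'})}{\Psi^-(f_1,\dots,f_n)}.\label{eq:main}
\end{equation}
\end{theorem}

We prove this first for the narrow packets \eqref{eq:ek} and then by approximation. Let $\sigma>0$ be a lower bound on the difference between velocities taken from the supports of two different $f_j$. Set $\epsilon=\sigma/50$ in \eqref{eq:B}.

\subsection{Exchanging the two limits}

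Take $k_j\in\operatorname{supp}f_j$ and define
\begin{equation}
\Xi_R(t)=B_{k_1}(t)\cdots B_{k_n}(t)\,\Omega.
\end{equation}
By \eqref{eq:geodesic}, the points $\gamma_{k_j}(t)$ are separated by at least $2\sigma|t|/\pi$ for $|t|\le\pi R/2$. Let $t'$ lie in the same range, with $1\le t'/t\le1+\epsilon$. Both $B_{k_j}(t)$ and $B_{k_j}(t')$ are then localized within $4\epsilon|t|$ of $\gamma_{k_j}(t)$. These balls are mutually spacelike because $16\epsilon<2\sigma/\pi$. Equations \eqref{eq:B} and \eqref{eq:replace} give $\Xi_R(t')-\Xi_R(t)=O(|t|^{-\infty})$. Summing over a geometric progression of times that ends at the turning point, we find
\begin{equation}
\|\Xi_R(\pm\pi R/2)-\Xi_R(\pm t)\|\le C_N\,t^{-N},\qquad t_0\le t\le\pi R/2,\label{eq:uniform}
\end{equation}
with $C_N$ independent of $R$. This is the precise sense in which only a small region contributes. Up to errors that fall faster than any power of $t$, the global amplitude between narrow packets is a correlator in a region of size $t$, however large $R$ is.

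Now keep $t$ fixed and pass to $\CH_*$. In \eqref{eq:HR} take $Y_j=\alpha_{\Lambda_{k_j}}(A)$. Since $\hat h(H)A\Omega$ is a one-particle vector, we can choose $\tilde J_j$ supported near $mk_j$ so that $Y_j(t)\Omega=Te_{k_j}$. For small $p_0$, cutting off the tails of the integral changes $Y_j(t)$ by $O(|t|^{-\infty})$ in norm and leaves a local family localized within $\epsilon|t|$ of $(t,\vec v_jt)$. This point is the limit of $\gamma_{k_j}(t)$ as $R\to\infty$. We may therefore apply \eqref{eq:replace} in $\CH_*$ to these operators and the $B_{k_j}(t)$. It shows that the vector defined by $\Xi_R(t)$ equals $Y_1(t)\cdots Y_n(t)\Omega+O(|t|^{-\infty})$. Combining this with \eqref{eq:uniform} and sending $|t|\to\infty$, we obtain
\begin{equation}
\Xi_R(\pm\pi R/2)=\Psi^\pm(e_{k_1},\dots,e_{k_n})\quad\text{in }\CH_*.\label{eq:narrow}
\end{equation}

\subsection{General wave functions}

Because $w$ is continuous and $w(k_*)\ne0$, the function $e/\!\int\!e$ is an approximate delta function as $p_0\to0$. Convolving $f_j$ with it and passing to a Riemann sum, we can approximate $f_j$ in $L^2$, as closely as we like, by a finite sum $\tilde f_j=\sum_l\lambda_{jl}\,e_{k_{jl}}$ with $k_{jl}\in\operatorname{supp}f_j$. Define
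\begin{equation}
X_j=c_R\int dk\,f_j(k)\,b^\pm(k),\qquad\tilde X_j=\sum_l\lambda_{jl}\,B_{k_{jl}}(\pm\pi R/2).
\end{equation}
In $\CH_*$ we have $X_j\Omega=Tf_j$ and $\tilde X_j\Omega=T\tilde f_j$. The product of the $X_j$ creates $\Psi^\pm_R(f)$. By \eqref{eq:narrow} and linearity, the product of the $\tilde X_j$ creates $\Psi^\pm(\tilde f_1,\dots,\tilde f_n)$.

The norms of these operators are only bounded by powers of $R$, so \eqref{eq:replace} is not enough to compare the two products. We use Fredenhagen's cluster theorem \cite{Fredenhagen} instead. It applies to any Hamiltonian with a unique ground state and a gap $m_0$: if $[\alpha_u(Y),Y']=0$ for $|u|\le u_0$, then
\begin{equation}
|\langle YY'\rangle-\langle Y\rangle\langle Y'\rangle|\le e^{-m_0u_0}\|Y\|\,\|Y'\|.
\end{equation}
Both $X_j$ and $\tilde X_j$ are localized within $\epsilon\pi R/2$ of the turning points that correspond to $\operatorname{supp}f_j$. For different $j$ these sets of turning points are at least $\sigma R$ apart, so we may take $u_0=\sigma R/2$. Grouping the operators by their label $j$ and splitting off one group at a time gives
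\begin{equation}
\braket{\tilde X_1\cdots\tilde X_n\Omega}{X_1\cdots X_n\Omega}=\Big\langle\prod_j\tilde X_j^\dagger X_j\Big\rangle=\prod_j\braket{\tilde X_j\Omega}{X_j\Omega}+O(R^{-\infty}).
\end{equation}
The same holds with $X$ on both sides, or with $\tilde X$ on both sides. Hence $\Psi_R^\pm(f)$ is bounded, and in $\CH_*$
\begin{equation}
\|\Psi_R^\pm(f)-\Psi^\pm(\tilde f_1,\dots,\tilde f_n)\|=\|f_1\otimes\cdots\otimes f_n-\tilde f_1\otimes\cdots\otimes\tilde f_n\|.
\end{equation}
Haag-Ruelle states are continuous in their wave functions. Letting $\tilde f_j\to f_j$ completes the proof of Theorem \ref{th:massive}.

Two remarks are in order. The first concerns the ultrafilter. Suppose that the vacuum correlators of the Poincar\'e transforms of $A_0$ and $A_0^\dagger$ converge as $R\to\infty$. Suppose also that the overlaps $\braket{T_Rf}{A_0\Omega}$ converge, which fixes the phase of $\ket\Delta$. Taking $\FA$ to be generated by $A_0$, these limits determine the right hand side of \eqref{eq:main}. It is then the same for every ultrafilter, so $\Lim$ is an ordinary limit.

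The second concerns the dilatation operator. Let $\bar k=(k^0,-\vec k)$. Half a period reverses the boosts, so $e^{-i\pi D}\ket k=e^{-i\pi\Delta}\ket{\bar k}$. It also carries the point $\gamma_k(\pi R/2)$ to $\gamma_{\bar k}(-\pi R/2)$. Applying \eqref{eq:replace} to $\alpha_{-\pi R}(b^+(k'_j))$ and $e^{-i\pi\Delta}b^-(\bar k'_j)$, we get
\begin{equation}
{\cal S}_R(k';k)=\bra{\bar k'_1\dots\bar k'_{n'};-}\,e^{-i\pi(D-n'\Delta)}\,\ket{k_1\dots k_n;-}+O(R^{-\infty}).\label{eq:dilatation}
\end{equation}
Together with \eqref{eq:main}, this proves an operator version of the relation between anomalous dimensions and phase shifts proposed in \cite{Paulos}. It holds for inelastic processes too.

\section{Massless particles and boundary operators}\label{sec:massless}

When $\Delta$ stays finite there is no gap, and the argument above does not apply. On the other hand, the particles now reach the boundary and can be created there. In this section we set $d=3$ and drop (M1)--(M3).

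We assume that the theory has a hermitian scalar boundary primary $\CO$ of dimension $\Delta_R\to\Delta>1$. This means the following. For a real test function $f$, the operator $\CO(f)$ is self-adjoint and has $\Omega$ in its domain. The vectors $\CO(f)\Omega$ transform covariantly, and their inner products are given by the two-point function $[2\cos((t-t'-i0)/R)-2\hat n\cdot\hat n']^{-\Delta_R}$. Finally, bounded functions of $\CO(f)$ commute with bulk operators, and with bounded functions of $\CO(f')$, whenever the supports are causally disconnected.

For $f\in C_c^\infty(\BR\times S^2)$ define the operators in the two bands by
\begin{equation}
\CO_R^\pm(f)={\cal N}_R\int du\,d\hat n\,f(u,\hat n)\,\CO\Big(\pm\frac{\pi R}2+u,\ \pm\hat n\Big),\qquad
{\cal N}_R^{-2}=\beta\Big(\frac R2\Big)^{2\Delta_R-2},\qquad\beta=\frac{2\pi^{3/2}}{\Gamma(\Delta_R)\Gamma(\Delta_R-\frac12)}.
\end{equation}

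\subsection{One-particle states}

The limit of the states $\CO^\pm_R(f)\Omega$ is known \cite{HN,NguyenII}. We rederive it in the form we need. In the standard expansion of the two-point function in spherical harmonics, the frequencies are $\omega_{\nu\ell}=(\Delta_R+2\nu+\ell)/R$ with $\nu\geq0$. With $\hat f(\omega,\hat n)=\int du\,e^{i\omega u}f(u,\hat n)$ and $\hat f_\ell$ its spin $\ell$ part, the expansion reads
\begin{equation}
\|\CO_R^\pm(f)\Omega\|^2={\cal N}_R^2\sum_{\nu,\ell}\beta_{\nu\ell}\,\|\hat f_\ell(\omega_{\nu\ell})\|_{S^2}^2,\qquad
\beta_{\nu\ell}=\beta\,\frac{\Gamma(\Delta_R+\nu+\ell)\,\Gamma(\Delta_R+\nu-\frac12)}{\nu!\ \Gamma(\nu+\ell+\frac32)}.
\end{equation}
By Stirling's formula, $\beta_{\nu\ell}\simeq\beta\,(R\omega_{\nu\ell}/2)^{2\Delta_R-3}$ at fixed $\ell$ and large $\nu$. For all $\nu$ and $\ell$ we have $\beta_{\nu\ell}\le C(1+\ell)^{1/2}(R\omega_{\nu\ell})^{2\Delta_R-3}$. The sum over $\nu$ is a Riemann sum with step $2/R$. The function $\hat f_\ell(\omega)$ decays rapidly in $\ell$ and $\omega$, and $\omega^{2\Delta-3}$ is integrable at zero. Thus the norm is bounded by a fixed Schwartz seminorm of $f$, and
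\begin{equation}
\|\CO_R^\pm(f)\Omega\|^2\to\int d\hat n\int_0^\infty d\omega\,\omega^{2\Delta-3}|\hat f(\omega,\hat n)|^2.
\end{equation}
The same frequencies show that $\CO^+_R(f)\Omega=e^{i\pi\Delta_R}\CO_R^-(f)\Omega$. Hence there is an isometry $T_0:L^2(\omega\,d\omega\,d\hat n)\to\CH_*$ such that
\begin{equation}
\CO_R^\pm(f)\Omega=\psi^\pm_f\ \text{ in }\CH_*,\qquad\psi_f^\pm=T_0\big(e^{\pm i\pi\Delta/2}\,\omega^{\Delta-2}\hat f\,\big).\label{eq:psif}
\end{equation}
The wave functions in brackets are dense even for real $f$, since only $\omega>0$ enters.

A point of the upper band is the embedding space null ray through $(-u/R,\,q)+O(R^{-2})$, where $q=(1,\hat n)$. In the limit, a translation acts on it by $u\to u-a\cdot q$. A Lorentz transformation with $\Lambda q=\lambda q'$ sends $\CO(u,q)$ to $\lambda^{-\Delta}\CO(u/\lambda,q')$. The transformed test functions converge in $C_c^\infty$, so the seminorm bound lets us take this limit in $\CH_*$. These are exactly the transformation rules of $\int d\omega\,\omega^{\Delta-1}e^{i\omega u}\ket{p=\omega q}$. We conclude that $T_0$ intertwines the Poincar\'e action with the massless scalar representation, and that \eqref{eq:psif} gives the momentum space wave function.

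We need two assumptions about the limit.
\begin{itemize}
\item[(Z1)] The vacuum is the only translation invariant state in $\CH_{\rm flat}$.
\item[(Z2)] At least one non-zero vector in the range of $T_0$ belongs to $\CH_{\rm flat}$.
\end{itemize}
The second says that the particle survives the limit, in the sense that operators in the flat region can create it. Without it there would be nothing to scatter. By irreducibility, it puts the whole range of $T_0$ inside the massless one-particle space $\CH_1\subset\CH_{\rm flat}$.

\subsection{Boundary operators as asymptotic fields}

Buchholz's theory \cite{Buchholz} applies to a local theory in four dimensions with a unique vacuum and massless bosons. We use the following results, which are also collected in section 2.2 of \cite{Tanimoto}. There are two copies $\CH^\pm\subset\CH_{\rm flat}$ of the Fock space over $\CH_1$, which consist of the out and in states and share the vacuum and $\CH_1$. We write $\Phi^\pm(\psi)=a_\pm^\dagger(\psi)+a_\pm(\psi)$ for their self-adjoint free fields, and $P_1$ for the projector onto $\CH_1$. Call a smooth local operator \emph{regular} if it is a sum of local operators smeared in time with compactly supported test functions whose Fourier transforms have a zero of order $15$ at the origin. For a regular hermitian $Y$, suitable time averages of
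\begin{equation}
-2t\int\frac{d\hat n}{4\pi}\,\alpha_{(t,t\hat n)}(\partial_0Y)\label{eq:buchholz}
\end{equation}
converge in the strong resolvent sense as $t\to\pm\infty$. The limit $Y^\pm$ is self-adjoint and acts on $\CH^\pm$ as $\Phi^\pm(P_1Y\Omega)$.

\begin{theorem}\label{th:massless}
Let $\CO$ be a boundary primary as above, and assume (Z1) and (Z2). For every real $f\in C_c^\infty(\BR\times S^2)$ and every bounded continuous function $F$, the operator on $\CH_*$ defined by $F(\CO^\pm_R(f))$ preserves $\CH^\pm$, and
\begin{equation}
F\big(\CO_R^\pm(f)\big)=F\big(\Phi^\pm(\psi_f^\pm)\big)\quad\text{on }\CH^\pm.\label{eq:masslessmain}
\end{equation}
\end{theorem}

We give the proof for the upper band, since the lower one differs only by reversing time. Abbreviate $\CO_R=\CO_R^+(f)$, $\psi=\psi_f^+$ and $\Phi=\Phi^+$. Suppose $f$ vanishes for $u>u_1$, and consider the flat space light cone
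\begin{equation}
{\cal V}=\{(t,\vec x):\ t-|\vec x|>u_1\}.
\end{equation}
By \eqref{eq:metric}, light needs a time $\pi R/2-|\vec x|+O(R^{-2})$ to travel from a fixed point $\vec x$ to the boundary. From a point of $\cal V$ it arrives after the band has ended. So every family $Y\in\FA$ localized in a compact subset of $\cal V$ commutes with $\CO_R$ for large $R$.

This has two consequences. The number $\braket{\CO_R\Omega}{Y\Omega}$ is real when $Y$ is hermitian. Also, for $\lambda=\pm i$, we have $(\CO_R-\lambda)^{-1}Y(\CO_R\Omega-\lambda\Omega)=Y\Omega$. The resolvents have norm at most one, so they define bounded operators $G_\lambda$ on $\CH_*$. In the limit,
\begin{equation}
\operatorname{Im}\braket\psi{Y\Omega}=0\ \text{ for }Y=Y^\dagger,\qquad G_\lambda\,Y(\psi-\lambda\Omega)=Y\Omega.\label{eq:two}
\end{equation}
By (Z2) the vector $\psi$ lies in $\CH_{\rm flat}$. Both identities therefore extend by strong continuity to the von Neumann algebra $\cal M$ that these $Y$ generate on $\CH_{\rm flat}$.

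The algebra $\cal M$ contains many outgoing Weyl operators. Let $Y$ be regular, hermitian and localized in $\cal V$. For $t>0$ the operators \eqref{eq:buchholz} stay in $\cal V$, since they involve only future null translations. Hence $W=e^{iY^+}\in\cal M$. On $\CH^+$ it acts as $e^{i\Phi(\zeta)}$, with $\zeta=P_1Y\Omega$. The first identity in \eqref{eq:two} says that $\operatorname{Im}\braket\psi\zeta=0$, so this Weyl operator commutes with $\Phi(\psi)$. Thus $W\psi=\Phi(\psi)W\Omega$. The second identity, applied to $W$, becomes
\begin{equation}
G_\lambda\,\big(\Phi(\psi)-\lambda\big)\,e^{i\Phi(\zeta)}\Omega=e^{i\Phi(\zeta)}\Omega.\label{eq:core}
\end{equation}

We claim that these coherent states span a core for $\Phi(\psi)$. The vectors $\zeta$ form a real linear space, and their complex span is dense in $\CH_1$. To see this, let $v\in\CH_1$ be orthogonal to all of them. Any regular operator $Y$ enters $\cal V$ after a large time translation, so $\bra ve^{iHt}Y\ket\Omega$ vanishes for large $t$. By positivity of the energy it vanishes for all $t$. Regular operators create a dense set of states orthogonal to the vacuum, so $v=0$. Next, differentiate $e^{is\Phi(\zeta)}\Omega$ repeatedly at $s=0$. The derivatives exist in the graph norm of the number operator, which dominates $\Phi(\psi)$, and their span contains every $\zeta^{\otimes n}$. Polarization and density then give all states of finite particle number, and these form a core.

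It follows from \eqref{eq:core} that $G_\lambda=(\Phi(\psi)-\lambda)^{-1}$ on all of $\CH^+$. By the Stone-Weierstrass theorem, \eqref{eq:masslessmain} holds for continuous functions that vanish at infinity. If $F$ is merely bounded and continuous, apply this to $F_1$ and to $FF_1$, with $F_1$ vanishing at infinity. This gives \eqref{eq:masslessmain} on the vectors $F_1(\Phi(\psi))v$ with $v\in\CH^+$. They are dense, so Theorem \ref{th:massless} is proved.

\subsection{Amplitudes}

Taking $F$ to be an exponential, we obtain
\begin{equation}
\Lim\ \bra\Omega e^{-i\CO_R^+(f')}\,e^{i\CO_R^-(f)}\ket\Omega=\bra\Omega e^{-i\Phi^+(\psi^+_{f'})}\,e^{i\Phi^-(\psi^-_f)}\ket\Omega.\label{eq:generating}
\end{equation}
The left hand side involves only boundary operators at real times. The right hand side is the exact S-matrix element between two coherent states. Since the wave functions \eqref{eq:psif} are dense, it determines all amplitudes of this particle. As before, $\Lim$ is an ordinary limit if the local correlators and the one-particle overlaps $\braket{\CO^+_R(f)\Omega}{Y\Omega}$, $Y\in\FA$, converge.

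Individual correlators converge under a moment bound. Let $f_1,\dots,f_n$ have disjoint angular supports. For large $R$ the operators $\CO_j=\CO_R^-(f_j)$ commute and have a joint spectral measure. Let $F_M(x)=\max(-M,\min(x,M))$. The products of the $\CO_j$ and of the $F_M(\CO_j)$ differ only where some $|\CO_j|$ exceeds $M$, so
\begin{equation}
\Big\|\prod_j\CO_j\,\Omega-\prod_jF_M(\CO_j)\,\Omega\Big\|^2\le\frac1{M^2}\sum_j\|\CO_j^{\,n+1}\Omega\|^2.
\end{equation}
If the moments on the right are bounded in $R$, we can apply Theorem \ref{th:massless} and then send $M\to\infty$. The vectors $\psi^-_{f_j}$ are mutually orthogonal, so $\prod_j\Phi^-(\psi^-_{f_j})\Omega$ is the $n$-particle in state. With the corresponding conditions on $f'_1,\dots,f'_{n'}$ in the upper band, we find
\begin{equation}
\Lim\ \bra\Omega\prod_{i=1}^{n'}\CO_R^+(f'_i)\prod_{j=1}^n\CO_R^-(f_j)\ket\Omega=\braket{\psi^+_{f'_1}\dots\psi^+_{f'_{n'}};\text{out}}{\psi^-_{f_1}\dots\psi^-_{f_n};\text{in}}.\label{eq:correlator}
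\end{equation}
This is a formula of the kind proposed in \cite{Polchinski,Susskind,HN}. No moment bound is needed for \eqref{eq:generating}.

We can now see how the dimension enters the interacting theory. Formally, the massless wave forms of \cite{BS} correspond to $\hat f\propto e^{-\omega/\omega_0}$ at a single angle. In the limit, $\Delta$ appears in the relation between boundary correlators and amplitudes only through the factor $e^{\pm i\pi\Delta/2}\omega^{\Delta-2}$ on each leg. Interactions among the particles do not correct this factor, and it can be divided out.

\section{Discussion}\label{sec:disc}

We have shown that the flat space limit extends from one particle to the scattering states of an interacting theory. For massive particles, the states built from boosted primaries at their turning points converge to Haag-Ruelle states, and the estimate \eqref{eq:uniform} justifies exchanging the limits of large time and large radius. For massless particles, boundary operators in the two bands converge to the asymptotic fields. In particular their vacuum distribution within one band becomes Gaussian, although we assumed no factorization. In both cases the amplitudes converge to the S-matrix defined by the local physics at the center of AdS. Boundary conditions that satisfy our assumptions and lead to the same local limit thus give the same amplitudes, up to the phase convention for one-particle states.

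Several questions remain. First, our massive states are created by bulk operators. A single boosted primary can also be prepared by a Euclidean boundary insertion \cite{BS}, but a product of such insertions need not equal the state \eqref{eq:amp}. We have not proved the conjecture of \cite{Komatsu} about those products. Theorem \ref{th:massive} shows that the divergences found there have no counterpart for the smeared states \eqref{eq:amp}, at any real distinct momenta.

Second, we obtain no rate of convergence in $R$, because we assumed none for the local correlators. Since \eqref{eq:uniform} confines the collision to a region of size $R^\delta$ with error $O(R^{-\infty})$, for any $0<\delta<1$, it is a natural starting point for an expansion in the curvature.

Finally, we treated only scalars on a fixed background. The massless argument relies on Buchholz's theory and hence on Huygens' principle, so odd spacetime dimensions need another idea. The spinning states of \cite{BL,NguyenI,NguyenII} should supply the one-particle input for an extension to massive spin and to photons. Dynamical gravity is harder, since both proofs use exact bulk locality.

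\begin{thebibliography}{99}
\bibitem{Polchinski} J. Polchinski, ``S matrices from AdS space-time,'' arXiv:hep-th/9901076.
\bibitem{Susskind} L. Susskind, ``Holography in the flat space limit,'' arXiv:hep-th/9901079.
\bibitem{Giddings} S. B. Giddings, ``Flat-space scattering and bulk locality in the AdS/CFT correspondence,'' arXiv:hep-th/9907129.
\bibitem{BS} D. Berenstein and J. Sim\'on, ``Aspects of the bulk flat space limit in AdS/CFT,'' arXiv:2510.23697.
\bibitem{Fronsdal} C. Fronsdal, ``Elementary particles in a curved space,'' Rev. Mod. Phys. \textbf{37}, 221 (1965); part II, Phys. Rev. D \textbf{10}, 589 (1974).
\bibitem{DeBievre} A. M. El Gradechi and S. De Bi\`evre, ``Phase space quantum mechanics on the anti-de Sitter spacetime and its Poincar\'e contraction,'' Annals Phys. \textbf{235}, 1 (1994).
\bibitem{BL} D. Berenstein and Z. Li, ``Spinning fields in Lorentzian AdS,'' arXiv:2511.15780.
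\bibitem{NguyenI} K. Nguyen, ``Hilbert space in the flat limit of AdS/CFT. I. Massive particles,'' arXiv:2609.31055.
\bibitem{NguyenII} K. Nguyen, ``Hilbert space in the flat limit of AdS/CFT. II. Massless particles,'' arXiv:2610.40878.
\bibitem{Penedones} J. Penedones, ``Writing CFT correlation functions as AdS scattering amplitudes,'' arXiv:1011.1485.
\bibitem{Paulos} M. F. Paulos, J. Penedones, J. Toledo, B. C. van Rees and P. Vieira, ``The S-matrix bootstrap I: QFT in AdS,'' arXiv:1607.06109.
\bibitem{Hijano} E. Hijano, ``Flat space physics from AdS/CFT,'' arXiv:1905.02729.
\bibitem{HN} E. Hijano and D. Neuenfeld, ``Soft photon theorems from CFT Ward identities in the flat limit of AdS/CFT,'' arXiv:2005.03667.
\bibitem{Komatsu} S. Komatsu, M. F. Paulos, B. C. van Rees and X. Zhao, ``Landau diagrams in AdS and S-matrices from conformal correlators,'' arXiv:2007.13745.
\bibitem{CHP} L. C\'ordova, Y. He and M. F. Paulos, ``From conformal correlators to analytic S-matrices: CFT$_1$/QFT$_2$,'' arXiv:2203.10840.
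\bibitem{vRZ} B. C. van Rees and X. Zhao, ``QFT in AdS instead of LSZ,'' arXiv:2210.15683.
\bibitem{Haag} R. Haag, ``Quantum field theories with composite particles and asymptotic conditions,'' Phys. Rev. \textbf{112}, 669 (1958).
\bibitem{Ruelle} D. Ruelle, ``On the asymptotic condition in quantum field theory,'' Helv. Phys. Acta \textbf{35}, 147 (1962).
\bibitem{Buchholz} D. Buchholz, ``Collision theory for massless bosons,'' Commun. Math. Phys. \textbf{52}, 147 (1977).
\bibitem{BV} D. Buchholz and R. Verch, ``Scaling algebras and renormalization group in algebraic quantum field theory,'' arXiv:hep-th/9501063.
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, ``Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds,'' J. Diff. Geom. \textbf{17}, 15 (1982).
\bibitem{Melrose} R. Melrose, ``Propagation for the wave group of a positive subelliptic second-order differential operator,'' in \emph{Hyperbolic Equations and Related Topics} (Academic Press, 1986), p.~181.
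\bibitem{Sikora} A. Sikora, ``Riesz transform, Gaussian bounds and the method of wave equation,'' Math. Z. \textbf{247}, 643 (2004).
\bibitem{Araki} H. Araki, \emph{Mathematical Theory of Quantum Fields} (Oxford University Press, 1999), chapter 5.
\bibitem{HPvR} A. Hebbar, T. Pochart and B. C. van Rees, ``Why S exists: the Haag-Ruelle theory,'' arXiv:2611.38145.
\bibitem{Fredenhagen} K. Fredenhagen, ``A remark on the cluster theorem,'' Commun. Math. Phys. \textbf{97}, 461 (1985).
\bibitem{Tanimoto} Y. Tanimoto, ``Massless Wigner particles in conformal field theory are free,'' Forum Math. Sigma \textbf{2}, e21 (2014), arXiv:1310.4744.
\end{thebibliography}

\end{document}
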